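\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hbar}{\overline{\mathcal{H}}}
\newcommand{\Htop}{\mathcal{H}^{\mathrm{top}}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ud}{\underline{d}}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

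\title{The correction term of a homology cylinder over the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The homology cobordism group $\Theta$ of homology $3$-spheres is a central subgroup of the smooth homology cobordism group of homology cylinders over any surface. Morita asked for the Euler class of the resulting central extension. We show that in genus one its image under the Heegaard Floer correction term $d\colon\Theta\to\Q$ is zero: $d$ extends to a homomorphism on the whole group. In particular the Poincar\'e sphere has infinite order in the abelianization, and the map from the smooth group to the topological group is not injective on rational abelianizations. The extension is a growth rate of correction terms in a tower of abelian covers. In higher genus we prove the weaker statement that some homogeneous quasimorphism is nonzero on the Poincar\'e sphere.
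\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_{g,n}$ be a compact oriented surface of genus $g$ with $n$ boundary components. A \emph{homology cylinder} over $\Sigma_{g,n}$ is a cobordism from this surface to itself with the homology of a product. Up to smooth homology cobordism these form a group $\cH_{g,n}$, introduced by Garoufalidis and Levine \cite{GL,Levine} as an enlargement of the mapping class group. It also contains the homology cobordism group $\Theta$ of integral homology $3$-spheres, embedded by connected sum with the product cylinder. This subgroup is central, so there is a central extension
\begin{equation}\label{eq:extension}
0\to\Theta\to\cH_{g,n}\to\Hbar_{g,n}\to 1 .
\end{equation}
Morita \cite{Morita}, working with $n=1$, posed the problem of determining its Euler class. A homomorphism $\Theta\to\Q$ kills the Euler class exactly when it extends to $\cH_{g,n}$. So a concrete form of the problem is to decide which homology cobordism invariants of homology spheres extend additively to homology cylinders. The first one to try is the correction term $d$ of Ozsv\'ath and Szab\'o \cite{OS}, the Heegaard Floer version of Fr{\o}yshov's invariant.

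In genus zero there is no difficulty. Capping off a homology cylinder gives a homology sphere, stacking becomes connected sum, and \eqref{eq:extension} splits. Cha, Friedl and Kim \cite{CFK} and Alishahi \cite{Alishahi} have found many further homomorphisms on $\cH_{0,n}$ that are sensitive to the smooth structure. In positive genus there are homomorphisms built from Reidemeister torsion \cite{CFK} and from the action on nilpotent quotients of the fundamental group \cite{MS}. On suitable subgroups there are also invariants built from signature defects \cite{CHH,Song}. All of these are invariants of \emph{topological} homology cobordism, so they vanish on $\Theta$ by Freedman's theorem \cite{Freedman}. To our knowledge it was not known, for any surface of positive genus, whether a single homology sphere has infinite order in the abelianization of $\cH_{g,n}$.

Our main theorem settles the extension problem for $d$ in genus one.

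\begin{theorem*}[Theorem~\ref{thm:main}]
For every $n\geq 0$, the correction term $d\colon\Theta\to\Q$ extends to a homomorphism $\cH_{1,n}\to\Q$.
\end{theorem*}

The obvious attempt is to close up a homology cylinder $M$ with two solid tori and take the correction term. This fails, as the result is not even invariant under conjugation (Example~\ref{ex:naive}). Our approach is to make the same attempt on the $(\Z/N)^2$-cover of $M$, for $N$ a power of $2$, and to compare three rates of growth.
\begin{itemize}
\item[-] \emph{The boundary does not grow.} A cover of a torus is a torus. So the failure of additivity is measured by surgery on a link of two components, whatever the value of $N$.
\item[-] \emph{The error grows like $N$.} Each component bounds a surface of genus $O(N)$, and the surgery changes $d$ by at most this genus plus one.
\item[-] \emph{A homology sphere grows like $N^2$.} A connected summand of $M$ lifts to $N^2$ copies of itself.
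\end{itemize}
After dividing by $N^2$, the error disappears and the homology sphere does not.

Each ingredient has a history. Prime-power covers have been used to study homology cobordism since Casson and Gordon \cite{CG}, and Song \cite{Song} applied them to homology cylinders. Manolescu and Owens \cite{MO} and Jabuka \cite{Jabuka} obtained knot concordance invariants from correction terms of such covers. Dividing by the degree of a cover is familiar from the approximation of $L^2$-invariants \cite{Luck}. Genus bounds for the effect of surgery go back to Fr{\o}yshov \cite{Froyshov} and Rasmussen \cite{Rasmussen}, and we deduce the one we need from work of Behrens and Golla \cite{BG}.

We do not determine the whole Euler class, and we do not know whether $d$ extends when $g\geq2$. What we prove in every positive genus, in Theorem~\ref{thm:higher}, is that the sum of $r$ copies of the Poincar\'e sphere is never a product of fewer than $r/7g$ commutators. It follows that $\cH_{g,n}$ carries a homogeneous quasimorphism which is not an invariant of topological homology cobordism.

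In \S\ref{sec:cylinders} we recall the definitions and construct the covers. In \S\ref{sec:surgery} we prove the surgery estimate, and in \S\ref{sec:extension} we prove the main theorem. Higher genus is treated in \S\ref{sec:higher}. In \S\ref{sec:examples} we evaluate our homomorphism on cylinders built from knots, and end with two questions.

\section{Homology cylinders and their covers}\label{sec:cylinders}

\subsection{The homology cobordism group}
In this subsection we fix notation; see \cite{CFK,GL,Levine} for details. Manifolds are compact, oriented and smooth unless we say otherwise.

Write $\Sigma=\Sigma_{g,n}$. A \emph{homology cylinder} over $\Sigma$ is a $3$-manifold $M$ together with an identification of $\partial M$ with $\partial(\Sigma\times[0,1])$, such that the bottom and top embeddings $i_-,i_+\colon\Sigma\to M$ induce isomorphisms on integral homology. The product $MM'$ is obtained by stacking $M'$ on top of $M$. A \emph{homology cobordism} from $M$ to $M'$ is a $4$-manifold $W$ with
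\[
\partial W=-M\cup(\partial M\times[0,1])\cup M'
\]
and $H_*(W,M;\Z)=H_*(W,M';\Z)=0$. Homology cobordism classes form the group $\cH_{g,n}$. The inverse of $M$ is $-M$ with top and bottom exchanged. If $W$ is allowed to be a topological manifold, one obtains a quotient $\Htop_{g,n}$.

A mapping class of $\Sigma$ gives a homology cylinder, namely its mapping cylinder. A homology sphere $Y$ gives the homology cylinder $(\Sigma\times[0,1])\#Y$, and this embeds $\Theta$ in the center of $\cH_{g,n}$. By \cite{Freedman}, $\Theta$ maps trivially to $\Htop_{g,n}$. Gluing a copy of $D^2\times[0,1]$ along each component of $\partial\Sigma\times[0,1]$ defines a homomorphism
\begin{equation}\label{eq:cap}
\cH_{g,n}\to\cH_{g,0}
\end{equation}
which is the identity on $\Theta$. It will therefore be enough to prove our theorems for closed surfaces.

Let $e\in H^2(\Hbar_{g,n};\Theta)$ be the Euler class of \eqref{eq:extension}. By the five-term exact sequence, a homomorphism $h\colon\Theta\to\Q$ extends to $\cH_{g,n}$ if and only if $h_*e=0$ in $H^2(\Hbar_{g,n};\Q)$.

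\subsection{Cylinders over the torus}
Let $T=\R^2/\Z^2$, with its coordinate circles $a=(\R/\Z)\times\{0\}$ and $b=\{0\}\times(\R/\Z)$. The action on $H_1(T;\Z)$ gives a homomorphism $\cH_{1,0}\to\SL_2(\Z)$, which is split by the mapping cylinders of linear maps. Writing $\cI$ for its kernel, we have
\begin{equation}\label{eq:semidirect}
\cH_{1,0}=\cI\rtimes\SL_2(\Z).
\end{equation}
We call a homology cylinder over $T$ a \emph{Torelli cylinder} if its class lies in $\cI$, that is, if $i_-$ and $i_+$ agree on $H_1(T;\Z)$. The group $\SL_2(\Z)$ is generated by the Dehn twists $t_a$ and $t_b$.

A finite cover of a Torelli cylinder need not be an integral homology cylinder, so we work with a larger class.

\begin{definition}
A cobordism $M$ from $T$ to $T$, with boundary identifications $i_\pm$, is \emph{admissible} if
\begin{enumerate}
\item $i_-$ and $i_+$ induce isomorphisms on homology with $\F_2$ coefficients, and
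\item for each $c\in\{a,b\}$ there is a connected, oriented, properly embedded surface in $M$ with boundary $i_+(c)-i_-(c)$.
\end{enumerate}
We call a surface as in (2) a \emph{vertical surface} for $c$, and write $\gamma_c(M)$ for the least genus of one.
\end{definition}

A product of admissible cobordisms is admissible. Let $V_c$ be the solid torus bounded by $T$ in which $c$ bounds a disc. The \emph{closure} of an admissible cobordism $M$ is the closed $3$-manifold
\[
C(M)=V_a\cup_{i_-}M\cup_{i_+}V_b .
\]
The group $H_1(M;\F_2)$ is generated by $i_-(a)$ and $i_-(b)$, and the latter is homologous to $i_+(b)$. Hence $C(M)$ is an $\F_2$-homology sphere.

\subsection{Covers}\label{subsec:covers}
From now on $N$ denotes a power of $2$. We use the following standard fact.

\begin{lemma}\label{lem:twogroup}
Let $(X,A)$ be a finite CW pair with $H_*(X,A;\F_2)=0$. Let $\tilde X\to X$ be a regular cover whose deck group $G$ is a finite $2$-group, and let $\tilde A$ be the preimage of $A$. Then $H_*(\tilde X,\tilde A;\F_2)=0$.
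\end{lemma}

\begin{proof}
The group in question is $H_*(X,A;\F_2[G])$, and the $G$-module $\F_2[G]$ has a finite filtration whose quotients are trivial modules.
\end{proof}

For a homology cylinder $M$ over $T$, let $M_N$ be the cover of degree $N^2$ determined by $\pi_1(M)\to H_1(M;\Z/N)$. Let $[N]\colon T\to T$ be multiplication by $N$. The maps $i_\pm\circ[N]$ lift to identifications of $T$ with the two boundary components of $M_N$. The lifts are unique up to translations of $T$, and so unique up to isotopy. Thus $M_N$ is again a cobordism from $T$ to $T$. For homology cylinders $M,M'$, a linear map $\varphi\in\SL_2(\Z)$ and a homology sphere $Y$, we have
\begin{equation}\label{eq:functorial}
(MM')_N=M_NM'_N,\qquad \varphi_N=\varphi,\qquad (M\#Y)_N=M_N\,\#\,(\#^{N^2}Y).
\end{equation}
The first identity holds because $M$ and $M'$ include into $MM'$ by homology isomorphisms. The second holds because $\varphi$ commutes with $[N]$, and the third because $H_1(Y;\Z)=0$.

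The next proposition is where the boundary being a torus is used. The cover has degree $N^2$, but its vertical surfaces only grow like $N$.

\begin{proposition}\label{prop:vertical}
Let $M$ be a Torelli cylinder. Then $M_N$ is admissible, and there is a constant $\kappa(M)$ such that
\[
\gamma_a(M_N)\leq\kappa(M)N\quad\text{and}\quad\gamma_b(M_N)\leq\kappa(M)N
\]
for all $N$.
\end{proposition}

\begin{proof}
Condition (1) follows from Lemma~\ref{lem:twogroup}. By symmetry it is enough to construct vertical surfaces for $a$.

Let $y\colon T\to\R/\Z$ be the second coordinate. Since $M$ is a Torelli cylinder, a single class in $H^1(M;\Z)$ restricts to the class of $y$ on both boundary components. So there is a smooth map $f\colon M\to\R/\Z$ with $f\circ i_\pm=y$, and we may assume that $0$ is a regular value. The surface $f^{-1}(0)$ has boundary $i_+(a)-i_-(a)$. Both circles lie in the same component $S$, because $a$ is nonzero in $H_1(M;\Z)$. Let $\gamma$ be the genus of $S$.

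As $f$ is constant on $S$, the image of $\pi_1(S)$ in $H_1(M;\Z)=\Z a\oplus\Z b$ is $\Z a$. Its image in $H_1(M;\Z/N)$ is therefore cyclic of order $N$, generated by either boundary circle. So a component $\tilde S$ of the preimage of $S$ in $M_N$ is an $N$-fold cover of $S$ with exactly two boundary circles. These are translates of $a$ in the two boundary tori, and after an isotopy $\tilde S$ is a vertical surface for $a$. Finally $\chi(\tilde S)=N\chi(S)=-2N\gamma$, so $\tilde S$ has genus $N\gamma$.
\end{proof}

\begin{proposition}\label{prop:invariance}
If the Torelli cylinders $M$ and $M'$ are homology cobordant, then $C(M_N)$ and $C(M'_N)$ are $\F_2$-homology cobordant.
\end{proposition}

\begin{proof}
Let $W$ be a homology cobordism, and let $W_N$ be the cover determined by $\pi_1(W)\to H_1(W;\Z/N)$. It restricts to $M_N$ and $M'_N$. By Lemma~\ref{lem:twogroup},
\[
H_*(W_N,M_N;\F_2)=H_*(W_N,M'_N;\F_2)=0 .
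\]
The rest of $\partial W_N$ consists of two copies of $T\times[0,1]$. Glue $V_a\times[0,1]$ and $V_b\times[0,1]$ to them. By excision the result is an $\F_2$-homology cobordism.
\end{proof}

\section{Correction terms and surgery}\label{sec:surgery}

\subsection{Twisted correction terms}
We take Heegaard Floer homology over $\F_2$. An $\F_2$-homology sphere $Y$ has a unique spin$^c$ structure with $c_1=0$, and we write $d(Y)\in\Q$ for its correction term. By \cite{OS}, the number $d(Y)$ is additive under connected sum, changes sign with the orientation, and is invariant under $\F_2$-homology cobordism. The Poincar\'e sphere $P$, oriented as the boundary of the negative $E_8$ plumbing, has $d(P)=2$.

Behrens and Golla define a twisted correction term $\ud(Y,\ft)\in\Q$ for every closed connected $3$-manifold $Y$ with a torsion spin$^c$ structure $\ft$. Put
\[
\delta(Y,\ft)=4\ud(Y,\ft)+2b_1(Y).
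\]
We need only the following of their results.

\begin{theorem}[Behrens--Golla \cite{BG}]\label{thm:BG}
\leavevmode
\begin{enumerate}
\item The invariant $\delta$ is additive under connected sum, and $\delta(Y,\ft)=4d(Y,\ft)$ if $Y$ is a rational homology sphere.
\item Let $(Z,\fs)$ be a spin$^c$ $4$-manifold with connected boundary $(Y,\ft)$, where $\ft$ is torsion. If the intersection form of $Z$ is negative semidefinite, then
\[
c_1(\fs)^2+b_2^-(Z)\leq\delta(Y,\ft).
\]
\item If $F$ is a closed surface of genus $\gamma$, then the unique torsion spin$^c$ structure on $F\times S^1$ has $\delta=8\lceil\gamma/2\rceil$.
\end{enumerate}
\end{theorem}

If $Z$ is connected and has several boundary components $(Y_i,\ft_i)$, all torsion, then removing neighborhoods of arcs replaces the boundary by the connected sum of the $Y_i$ and leaves the intersection form unchanged. So for negative semidefinite $Z$, parts (1) and (2) give
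\begin{equation}\label{eq:inequality}
c_1(\fs)^2+b_2^-(Z)\leq\sum_i\delta(Y_i,\ft_i).
\end{equation}

\subsection{The surgery estimate}
The manifolds $C(M_N)$ may have very large homology and Floer homology. It is essential that the following bounds do not depend on the ambient manifold. Here null-homologous means null-homologous over $\Z$, and framings are measured against the Seifert framing.

\begin{lemma}\label{lem:pair}
Let $K$ and $J$ be disjoint null-homologous knots with linking number $\pm1$ in an $\F_2$-homology sphere $Y$. Give $K$ the framing $0$ and $J$ any even framing, and let $Y'$ be the result of surgery. If $K$ bounds a surface of genus $\gamma$ in $Y$, then $Y'$ is an $\F_2$-homology sphere and
\[
|d(Y')-d(Y)|\leq\gamma+1 .
\]
\end{lemma}

\begin{proof}
The components are null-homologous and the linking matrix is unimodular, so $H_1(Y';\Z)\cong H_1(Y;\Z)$. Let $W$ be the trace of the surgery. It is spin because the framings are even, and its intersection form over $\Q$ is nondegenerate of rank $2$.

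Push the given surface into $W$ and cap it with the core of the handle attached along $K$. We obtain a closed surface $F$ of genus $\gamma$, with $[F]\neq0$ in $H_2(W;\Q)$ and $F\cdot F=0$. Let $Z$ be the complement of an open tubular neighborhood of $F$. Then $Z$ is connected and spin, and
\[
\partial Z=Y'\sqcup-Y\sqcup(F\times S^1).
\]
The image of $H_2(Z;\Q)$ in $H_2(W;\Q)$ lies in $[F]^\perp=\Q[F]$. Hence the intersection form of $Z$ is zero.

Apply \eqref{eq:inequality} to the spin structure of $Z$, and use Theorem~\ref{thm:BG}(3). This gives
\[
0\leq 4d(Y')-4d(Y)+8\lceil\gamma/2\rceil .
\]
The same argument for $-Z$ gives the inequality with $Y$ and $Y'$ exchanged. The lemma follows because $2\lceil\gamma/2\rceil\leq\gamma+1$.
\end{proof}

\begin{lemma}\label{lem:single}
Let $K$ be a knot bounding a surface of genus $\gamma$ in an $\F_2$-homology sphere $Y$. Then $|d(Y_{\pm1}(K))-d(Y)|\leq\gamma+1$.
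\end{lemma}

\begin{proof}
By reversing the orientation of $Y$, it suffices to treat $+1$ surgery. Its trace, with the opposite orientation, is a cobordism $W$ from $Y_1(K)$ to $Y$. The capped Seifert surface $F$ has $F\cdot F=-1$ and generates both $H_2(W;\Q)$ and $H_2(W;\F_2)$. The Poincar\'e dual of $F$ thus reduces to $w_2(W)$, so it is $c_1(\fs)$ for some spin$^c$ structure $\fs$. This class vanishes on $\partial W$, and $c_1(\fs)^2+b_2^-(W)=0$. By \eqref{eq:inequality},
\[
d(Y_1(K))\leq d(Y).
\]

The manifold $Y_{1/2}(K)$ is obtained from $Y_1(K)$ by $+1$ surgery on a Seifert longitude of $K$, which is null-homologous in $Y_1(K)$. The same argument therefore gives
\[
d(Y_{1/2}(K))\leq d(Y_1(K))\leq d(Y).
\]
On the other hand, $Y_{1/2}(K)$ is the result of surgery on $K$ with framing $0$ and on a meridian of $K$ with framing $-2$. By Lemma~\ref{lem:pair}, the two outer terms differ by at most $\gamma+1$.
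\end{proof}

\section{Extending the correction term}\label{sec:extension}

\subsection{Products}
We first measure how far the correction term of the closure is from being additive.

\begin{proposition}\label{prop:product}
If $M$ and $M'$ are admissible, then
\[
\bigl|d(C(MM'))-d(C(M))-d(C(M'))\bigr|\leq\min\{\gamma_a(M),\gamma_b(M')\}+1 .
\]
\end{proposition}

\begin{proof}
Write
\[
C(MM')=V_a\cup M\cup(T\times[0,1])\cup M'\cup V_b,
\]
and consider the knots $B=b\times\{1/3\}$ and $A=a\times\{2/3\}$, each framed by its level torus.

Let $c$ be an essential simple curve in the middle level of a thickened torus. Surgery on $c$ with the level framing compresses the middle torus to a sphere, and turns the thickened torus into the connected sum of two copies of $V_c$. Hence surgery on $A\cup B$ turns $C(MM')$ into
\[
(V_a\cup M\cup V_b)\,\#\,(V_b\cup V_a)\,\#\,(V_a\cup M'\cup V_b)=C(M)\,\#\,S^3\,\#\,C(M').
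\]

The knot $B$ bounds the union of $b\times[1/3,1]$, a vertical surface for $b$ in $M'$, and a meridian disc of $V_b$. This surface may be taken to have genus $\gamma_b(M')$. It misses a parallel copy of $B$ in $T\times\{1/3\}$, so the level framing of $B$ is $0$. It meets $A$ transversely in one point, so the linking number is $\pm1$.

In the same way, $A$ has level framing $0$ and bounds a surface of genus $\gamma_a(M)$, made from $a\times[0,2/3]$, a vertical surface for $a$ in $M$, and a meridian disc of $V_a$. Now apply Lemma~\ref{lem:pair}, with either $A$ or $B$ in the role of $K$.
\end{proof}

\subsection{Conjugation}
Next we measure the dependence on the choice of the two solid tori.

\begin{proposition}\label{prop:conjugation}
Let $M$ be admissible and let $c\in\{a,b\}$. Suppose that $t_cMt_c^{-1}$ is also admissible. Then
\[
\bigl|d(C(t_cMt_c^{-1}))-d(C(M))\bigr|\leq\gamma_c(M)+1 .
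\]
\end{proposition}

\begin{proof}
Suppose that $c=a$. The twist $t_a$ extends over $V_a$, so the twist inserted below $M$ does not change the closure. Inserting the inverse twist above $M$ has the effect of a $\pm1$ surgery on $i_+(a)\subset C(M)$, relative to the level framing. This knot bounds the union of a vertical surface for $a$ and a meridian disc of $V_a$. That surface may be taken to have genus $\gamma_a(M)$, and it induces the level framing. So Lemma~\ref{lem:single} applies.

If $c=b$, the twist above $M$ extends over $V_b$, and we argue in the same way with the knot $i_-(b)$.
\end{proof}

\subsection{The homomorphism}
Let $\cS$ be the $\Q$-vector space of all sequences of rational numbers indexed by $N=1,2,4,\dots$, modulo the subspace of sequences tending to $0$. The constant sequences form a subspace $\Q\subset\cS$. For a Torelli cylinder $M$, define
\begin{equation}\label{eq:D}
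D(M)=\left(\frac{d(C(M_N))}{N^2}\right)_N\in\cS .
\end{equation}

\begin{theorem}\label{thm:main}
There is a unique homomorphism $D\colon\cH_{1,0}\to\cS$ which is given by \eqref{eq:D} on Torelli cylinders and vanishes on $\SL_2(\Z)$. It satisfies $D(Y)=d(Y)$ for all $Y\in\Theta$. Consequently, for every $n\geq0$, the correction term $d\colon\Theta\to\Q$ extends to a homomorphism $\cH_{1,n}\to\Q$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:invariance}, formula \eqref{eq:D} defines a function on $\cI$. Let $M$ and $M'$ be Torelli cylinders. By \eqref{eq:functorial} and Propositions~\ref{prop:vertical} and~\ref{prop:product},
\[
\bigl|d(C((MM')_N))-d(C(M_N))-d(C(M'_N))\bigr|\leq\kappa(M)N+1 .
\]
After division by $N^2$ the right side tends to $0$. So $D$ is a homomorphism on $\cI$.

For $c\in\{a,b\}$, the cylinder $t_cMt_c^{-1}$ is again a Torelli cylinder, and its cover is $t_cM_Nt_c^{-1}$ by \eqref{eq:functorial}. Propositions~\ref{prop:vertical} and~\ref{prop:conjugation} give
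\[
\bigl|d(C((t_cMt_c^{-1})_N))-d(C(M_N))\bigr|\leq\kappa(M)N+1 .
\]
Hence $D$ is invariant under conjugation by $t_a$ and $t_b$, and so by all of $\SL_2(\Z)$. In view of \eqref{eq:semidirect}, the rule $D(M\varphi)=D(M)$, for $M\in\cI$ and $\varphi\in\SL_2(\Z)$, defines a homomorphism on $\cH_{1,0}$. It is clearly the only one with the stated properties.

If $M=(T\times[0,1])\#Y$, then $C(M_N)=\#^{N^2}Y$ by \eqref{eq:functorial}. So $D(M)$ is the constant sequence $d(Y)$.

For the last statement, compose the capping map \eqref{eq:cap} with $D$ and with any $\Q$-linear retraction $\cS\to\Q$.
\end{proof}

\begin{corollary}\label{cor:main}
Let $n\geq0$.
\begin{enumerate}
\item The Euler class of \eqref{eq:extension} for $g=1$ satisfies $d_*e=0$ in $H^2(\Hbar_{1,n};\Q)$.
\item Every homology sphere $Y$ with $d(Y)\neq0$, in particular the Poincar\'e sphere, has infinite order in the abelianization of $\cH_{1,n}$.
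\item The map $H_1(\cH_{1,n};\Q)\to H_1(\Htop_{1,n};\Q)$ is not injective.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) are immediate from the theorem. Part (3) follows from (2), since $\Theta$ maps trivially to $\Htop_{1,n}$.
\end{proof}

\section{Higher genus}\label{sec:higher}

When $g\geq2$, the genus of a cover of the surface grows in proportion to its degree. So does the number of surgery curves in the analogue of Proposition~\ref{prop:product}, and the error is no longer negligible. We can still obtain a quasimorphism, by a different argument. Write $P^r$ for the class in $\cH_{g,n}$ of the connected sum of $r$ copies of the Poincar\'e sphere.

\begin{theorem}\label{thm:higher}
Let $g\geq1$, $n\geq0$ and $r,h\geq1$. If $P^r$ is a product of $h$ commutators in $\cH_{g,n}$, then $r<7gh$. Consequently there is a homogeneous quasimorphism $\cH_{g,n}\to\R$ which is nonzero on $P$, and which therefore does not factor through $\Htop_{g,n}$.
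\end{theorem}

We use the inequality
\begin{equation}\label{eq:furuta}
b_2(X)\geq\tfrac54|\sigma(X)|,
\end{equation}
which holds for every closed spin $4$-manifold $X$. This is due to Furuta \cite{Furuta} for indefinite forms and follows from Donaldson's theorem \cite{Donaldson} for definite ones.

\begin{proof}
By \eqref{eq:cap} we may assume for the first statement that $\Sigma=\Sigma_{g,0}$ is closed. A spin structure on the bottom of a homology cylinder extends uniquely over the cylinder, and over any homology cobordism starting from it. Restricting to the top, we get an action of $\cH_{g,0}$ on the finite set of spin structures on $\Sigma$. Its kernel $\cH'$ is a normal subgroup of finite index containing $\Theta$.

Suppose first that $P^r=\prod_{i=1}^h[A_i,B_i]$, where the cylinders $A_i$ and $B_i$ represent elements of $\cH'$. Describe the surface of genus $h$ with one boundary component as a disc with $2h$ bands, in the standard way, and label the bands by the $A_i$ and $B_i$. Start with $\Sigma\times D^2$. For the band labelled $M$, attach $M\times[0,1]$ by gluing $i_\pm(\Sigma)\times[0,1]$ over the two feet of the band. Call the result $V$. Its boundary is obtained from the cylinder $\prod[A_i,B_i]$ by gluing top to bottom. It is spin, since every label fixes the spin structures of $\Sigma$. As $H_2(M,\partial M;\Q)$ has dimension $2g$ for each label $M$, we have
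\[
b_2(V)\leq\beta:=4gh+1 .
\]

The assumed relation gives a homology cobordism from $\partial V$ to $(\Sigma\times S^1)\#(\#^rP)$. Attach it to $V$. Then remove each summand $P$ by attaching a punctured $E_8$ plumbing, regarded as a cobordism from $P$ to $S^3$. We obtain a spin $4$-manifold $V'$ with boundary $\Sigma\times S^1$. It has $b_2(V')\leq8r+\beta$, and its intersection form has a definite subspace of dimension $8r$. Hence $|\sigma(V')|\geq8r-\beta$.

Glue two copies of $V'$, with the same orientation, by the product of the identity of $\Sigma$ and a reflection of $S^1$. This map preserves each spin structure of $\Sigma\times S^1$, so the resulting closed manifold $X$ is spin. The Mayer--Vietoris sequence and the additivity of the signature give
\[
b_2(X)\leq16r+2\beta+2g+1,\qquad|\sigma(X)|\geq16r-2\beta .
\]
By \eqref{eq:furuta},
\[
4r\leq\tfrac92\beta+2g+1=18gh+2g+\tfrac{11}2<28gh ,
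\]
which is the required bound.

In general, a product of $h$ commutators equal to $P^r$ defines a homomorphism $\rho\colon\pi_1(\Sigma_{h,1})\to\cH_{g,0}$ sending the boundary loop to $P^r$. Let $m$ be the index of $\rho^{-1}(\cH')$. Since $P^r\in\cH'$, the corresponding cover has $m$ boundary circles and genus $h'=m(h-1)+1\leq mh$. Each boundary loop maps to a conjugate of the central element $P^r$. So $P^{rm}$ is a product of $h'$ commutators in $\cH'$. The case already treated gives $rm<7gh'\leq7gmh$.

For the second statement, suppose first that no positive power of $P$ lies in the commutator subgroup of $\cH_{g,n}$. Then some homomorphism to $\R$ is nonzero on $P$. Otherwise some $P^r$ lies in the commutator subgroup, and by the first statement its stable commutator length is at least $r/7g$. By Bavard's duality theorem \cite{Bavard}, an element of the commutator subgroup has positive stable commutator length if and only if some homogeneous quasimorphism is nonzero on it.
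\end{proof}

\section{Examples}\label{sec:examples}

Let $K\subset S^3$ be a knot and $c\subset T$ an essential simple closed curve. Remove a tubular neighborhood of $c\times\{1/2\}$ from $T\times[0,1]$ and glue in the exterior of $K$, preserving orientations. Do this so that the meridian of $K$ goes to the level longitude of $c$, and the longitude of $K$ goes to the meridian of $c$. The result is a Torelli cylinder $c(K)$. For fixed $K$, these cylinders are all conjugate under $\SL_2(\Z)$. Our first example shows that the covers cannot be dispensed with.

\begin{example}\label{ex:naive}
The function $M\mapsto d(C(M))$ on $\cI$ is not invariant under conjugation by $\SL_2(\Z)$.
\end{example}

In $S^3=V_a\cup V_b$, the curve $a$ is an unknot with level framing $0$, so $C(a(K))=S^3$. The curves $a+b$ and $a-b$ are unknots whose level framings are $+1$ and $-1$ in some order. So the closures of the corresponding cylinders are $S^3_{1}(K)$ and $S^3_{-1}(K)$, in some order. If $K$ is the right-handed trefoil, then $S^3_1(K)=-P$ has correction term $-2$.

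Write $\Sigma_N(K)$ for the $N$-fold cyclic cover of $S^3$ branched along $K$. Up to a constant factor, $d(\Sigma_N(K))$ is the concordance invariant of Manolescu and Owens \cite{MO} when $N=2$, and of Jabuka \cite{Jabuka} for higher powers of $2$.

\begin{example}\label{ex:knot}
For every knot $K$ and every essential simple closed curve $c$,
\[
D(c(K))=\left(\frac{d(\Sigma_N(K))}{N}\right)_N .
\]
\end{example}

By Theorem~\ref{thm:main} we may take $c=a$. This curve lifts to $N$ parallel curves, each covering it $N$ times. In $a(K)_N$, a neighborhood of each lift is replaced by the $N$-fold cyclic cover of the exterior of $K$. The lifts form a $0$-framed unlink in $V_a\cup V_b$. Hence $C(a(K)_N)$ is the connected sum of $N$ copies of $\Sigma_N(K)$, and the formula follows.

\begin{remark}
On the subgroup $\cI$ one can recover each of these concordance invariants separately. Fix a power of two $m$, and let $M_{m,N}$ be the cover of a Torelli cylinder $M$ with deck group $(\Z/m)a\oplus(\Z/N)b$. The proofs in \S\ref{subsec:covers} apply to these covers, and they give $\gamma_a(M_{m,N})\leq\kappa(M)m$, a bound independent of $N$. By Proposition~\ref{prop:product}, the rule
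\[
M\mapsto\bigl(d(C(M_{m,N}))/N\bigr)_N
\]
is a homomorphism $\cI\to\cS$. As in Example~\ref{ex:knot}, it sends $a(K)$ to the constant $d(\Sigma_m(K))$.
\end{remark}

\begin{remark}
We have not shown that the sequence in \eqref{eq:D} converges, and the proof of Theorem~\ref{thm:main} does not need this. Does it always converge? If so, its limit is a canonical real-valued extension of $d$. The other question left open is the one in higher genus. Theorem~\ref{thm:higher} says that an expression for $P^r$ as a product of commutators must be long when $r$ is large compared with $g$. For $g\geq2$ and some $r\geq1$, does such an expression exist at all?
\end{remark}

\end{document}
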